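# A short proof of the universal property of relative realizability categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stekelenburg proved that every OPCA pair in a Heyting category has a pseudoinitial regular model. We give a one-page proof that uses no combinators, no Heyting structure, and no completion or classifying-category theorem. We take as arrows the maps that are valid in every model. The regular structure and the filter axioms are then inherited from the models. A separate argument, using one test model, identifies the result with the category of assemblies.

## 1. Introduction

### Previous proofs

The main theorem of [S1] says that every OPCA pair $(A',A)$ in a Heyting category $\mathcal E$ has a pseudoinitial regular model. The model exhibited there is the category of assemblies $\mathsf{Asm}(A',A)$. The proof [S1, §§2.3–2.4] writes combinatory programs for composition, pullbacks, stability of images and the filter axioms. It then analyses objects and arrows by partitioned covers, in order to define a functor into every other model.

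The thesis [S2] obtains the universal property through realizability fibrations and categories of fractions. The papers [S3] and [Z] treat assemblies over internal algebras by explicit tracking, the latter over a regular base.

Over sets with choice, assemblies are also the regular completion of partitioned assemblies [C], but this description fails over a general base [S2]. For related descriptions by existential completions see [F, MT]. Finally, the bare existence statement can be deduced from the theory of classifying categories of regular theories [J, D1.4]. That route moves the work into a deductive calculus and the category of provably functional relations, and it does not identify the result with assemblies.

### What is new

The contribution is the proof. We reverse the usual order: the functors into all models exist by the definition of the category, and everything else is read off from them. The idea of building a free object inside the product of all models goes back to Birkhoff [B]. What makes it short here is that $(\mathrm{Id}_{\mathcal E},A)$ is itself a model. Because of this, arrows of $\mathcal E$ suffice, and no functional relations or equivalence classes are needed.

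With the terminology recalled in §2, we prove the following.

**Theorem A.** *Let $\mathcal E$ be a regular category. Let $A$ be an object with an order, a partial binary operation and a subobject $A'$. Then there is a pseudoinitial regular model $(\nabla\colon\mathcal E\to\mathcal U,\ \mathring A)$. In particular, every OPCA pair in every Heyting category has one.*

**Theorem B.** *If $(A',A)$ is an OPCA pair, then $\mathsf{Asm}(A',A)$ is a full subcategory of $\mathcal U$, and the inclusion is an equivalence of models.*

Theorem A contains the main theorem of [S1], and §3 is its entire proof. Theorem B, proved in §4, recovers the concrete description. No result of [S1] is used, not even that assemblies form a category.

## 2. Definitions

A *cover* is an arrow that factors through no proper subobject of its codomain. A category is *regular* if it has finite limits, every arrow is a cover followed by a monomorphism, and covers are stable under pullback. The covers are then the regular epimorphisms [J, A1.3]. A functor is *regular* if it preserves finite limits and covers. An object $U$ is *inhabited* if $U\to1$ is a cover.

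We use element notation for *regular formulas*, which are those built from $=,\top,\wedge,\exists$. A *regular sequent* asserts an inclusion between two subobjects defined by such formulas. Regular functors preserve the interpretation of regular formulas, and hence the truth of regular sequents.

Fix $\mathcal E,A,A'$ as in Theorem A, and write the partial operation as $(a,b)\mapsto ab$. A (*regular*) *model* $M=(F,C)$ consists of a regular functor $F\colon\mathcal E\to\mathcal C$ into a regular category and a subobject $C\subseteq FA$, called an *$F$-filter*, such that:

* **(F1)** if $a\in C$ and $a\le b$, then $b\in C$;
* **(F2)** if $a,b\in C$ and $ab$ is defined, then $ab\in C$;
* **(F3)** $C\cap FU$ is inhabited, for every $U\subseteq A$ such that $U\cap A'$ is inhabited.

These conditions are regular sequents. In (F3) it suffices to consider inhabited $U\subseteq A'$. Clearly
$$M_0=(\mathrm{Id}_{\mathcal E},A)$$
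is a model.

A *morphism of models* $(F,C)\to(F',C')$ is a regular functor $H$ with an isomorphism $\eta\colon HF\to F'$ such that $\eta_A$ carries $HC$ onto $C'$. A model is *pseudoinitial* if it has a morphism to every model, unique up to isomorphism. We will show that there is in fact a unique such isomorphism compatible with the $\eta$'s.

*Size.* As usual, we regard categories as sets, using universes for large ones, and we choose representatives for subobjects. The largest subobject is represented by the identity.

## 3. Proof of Theorem A

### The category

Consider triples $P=(X,n,R)$ with $X\in\mathcal E$, $n\ge0$ and $R\subseteq A^n\times X$. The *value* of $P$ in a model $M=(F\colon\mathcal E\to\mathcal C,\ C)$ is
$$P_M=\{x\in FX\mid \exists\vec a\in C^n.\ FR(\vec a,x)\}\ \subseteq\ FX. \tag{1}$$

Define $\mathcal U$ as follows.

* An **object** is a triple $P=(X,n,R)$ with $P_{M_0}=X$.
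* An **arrow** from $P=(X,n,R)$ to $Q=(Y,m,S)$ is an arrow $f\colon X\to Y$ of $\mathcal E$ such that, in every model $M$, the arrow $Ff$ restricts to an arrow $f_M\colon P_M\to Q_M$.

With the composition of $\mathcal E$ this is a category, and each model gives a functor $(-)_M\colon\mathcal U\to\mathcal C$.

These functors *jointly reflect isomorphisms*. Indeed, suppose every $f_M$ is invertible. Then $f=f_{M_0}$ is invertible in $\mathcal E$, and $F(f^{-1})$ restricts to $(f_M)^{-1}$ in each model. So $f^{-1}$ is an arrow of $\mathcal U$.

In the next two steps we write down triples and compute their values. Each time, the case $M=M_0$ shows that the triple is an object.

### Finite limits

The triple $(1,0,\top)$ has value $1$ in every model, so it is terminal. Given arrows from $P$ and $Q$ to an object with underlying object $Z$, take
$$\bigl(X\times_ZY,\ \ n+m,\ \ R(\vec a,x)\wedge S(\vec b,y)\bigr).$$
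By (1), its value in $M$ is
$$\{(x,y)\in FX\times_{FZ}FY\mid x\in P_M\wedge y\in Q_M\}.$$
Hence the two projections are arrows of $\mathcal U$, and so is the map into $X\times_ZY$ induced by any cone in $\mathcal U$. This triple is therefore a pullback. The same formula shows that every $(-)_M$ preserves it.

### Images

Given $f\colon P\to Q$, factor it in $\mathcal E$ as a cover $e\colon X\to I$ followed by a monomorphism $i\colon I\to Y$. Put
$$J=\bigl(I,\ \ n,\ \ \exists x.\,R(\vec a,x)\wedge e(x)=y\bigr).$$
By (1), $J_M$ is the image of $P_M$ under $Fe$. So $e\colon P\to J$ and $i\colon J\to Q$ are arrows of $\mathcal U$, and every $e_M$ is a cover. The arrow $i$ is monic in $\mathcal U$ because it is monic in $\mathcal E$.

It follows that *$f$ is a cover in $\mathcal U$ if and only if every $f_M$ is a cover.* If $f$ is a cover, then $i$ is invertible, so $f_M=i_Me_M$ is a cover. Conversely, suppose every $f_M$ is a cover and $f$ factors through a monomorphism $k$. Then every $k_M$ is a monomorphism through which a cover factors. So every $k_M$ is invertible, and therefore $k$ is invertible.

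In particular $e$ is a cover. Covers are stable under pullback in $\mathcal U$, because they are stable in every model. Thus $\mathcal U$ is regular and every $(-)_M$ is regular.

Since these functors jointly reflect isomorphisms, they also jointly reflect finite limits and inclusions of subobjects: apply them to the comparison map into the limit, or to $V\cap W\to V$. In particular, *a regular sequent holds in $\mathcal U$ as soon as its image holds in every model.*

### The generic model

Put
$$\nabla X=(X,0,\top),\qquad \nabla f=f,\qquad \mathring A=(A,\,1,\,a=x).$$
Then $(\nabla-)_M=F$ and $\mathring A_M=C$. For every object $P$, the identity of $X$ is a monomorphism $P\rightarrowtail\nabla X$ whose value in $M$ is the inclusion $P_M\subseteq FX$.

By reflection, $\nabla$ is regular because every $F$ is, and $\mathring A\subseteq\nabla A$ satisfies (F1)–(F3) because every $C$ does. So $(\nabla,\mathring A)$ is a model, and $((-)_M,\mathrm{id})$ is a morphism from it to $M$.

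### Uniqueness

For every object $P=(X,n,R)$ we have
$$P=\{x\in\nabla X\mid\exists\vec a\in\mathring A^n.\ \nabla R(\vec a,x)\} \tag{2}$$
as subobjects of $\nabla X$, since both sides have value $P_M$ in each model $M$.

Let $(H,\eta)\colon(\nabla,\mathring A)\to M$ be any morphism of models. Apply the regular functor $H$ to (2) and compare with (1). This shows that $\eta_X\colon H\nabla X\to FX$ restricts to an isomorphism $\theta_P\colon HP\to P_M$. The $\theta_P$ are natural, being restrictions of the natural transformation $\eta$, and $\theta\nabla=\eta$. Any natural transformation $H\to(-)_M$ extending $\eta$ equals $\theta$, by naturality at $P\rightarrowtail\nabla X$. ∎

## 4. Proof of Theorem B

### OPCA pairs and assemblies

From now on, an assertion about a term includes the assertion that the term is defined. The pair $(A',A)$ is an *OPCA pair* if the following hold internally.

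* If $a\le a'$, $b\le b'$ and $a'b'$ is defined, then $ab\le a'b'$.
* $A'$ is closed under application.
* For each applicative term $t(x_1,\dots,x_n,y)$, with $n\geq 0$, there is an inhabited subobject $[\lambda\vec xy.t]\subseteq A'$ with the following property. For every $r$ in it, $ra_1\cdots a_n$ is always defined, and $r\vec a\,b\le t(\vec a,b)$ whenever the right side is defined.

The definedness of $r\vec a$ is the standard convention [HO], and is among the axioms listed in [S1, §2.1]. In a Heyting category one takes $[\lambda\vec xy.t]$ to be the object of realizers of $t$ intersected with $A'$.

An *assembly* is an object $(X,1,R)$ of $\mathcal U$ such that $R(a,x)$ is downward closed in $a$. A *morphism of assemblies* $(X,1,R)\to(Y,1,S)$ is an arrow $f\colon X\to Y$ that is *tracked* by some inhabited $U\subseteq A'$, meaning that
$$r\in U\wedge R(a,x)\ \vdash\ S(ra,f(x)). \tag{3}$$

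In [S1] the constant objects are $(X,1,\top)$ and the filter is $(A,1,\le)$. By (F3) and (F1), their values in a model are $FX$ and $C$. Identity maps therefore identify them with our $\nabla X$ and $\mathring A$. Theorem B now follows from the three claims below.

### Claim 1. Every object of $\mathcal U$ is isomorphic to an assembly

Given $(X,n,R)$, let $\Pi=[\lambda\vec xy.\,yx_1\cdots x_n]$ and define the downward closed relation
$$R'(c,x)\iff\exists p\in\Pi\ \exists\vec a.\ R(\vec a,x)\wedge c\le p\vec a .$$
It suffices to show that $(X,n,R)$ and $(X,1,R')$ have the same value in each model.

If $FR(\vec a,x)$ with $\vec a\in C^n$, take $p\in C\cap F\Pi$. Then $p\vec a\in C$ and $FR'(p\vec a,x)$.

Conversely, let $FR'(c,x)$ with $c\in C$, witnessed by $p$ and $\vec a$. For each $i$ take $q\in C\cap F[\lambda\vec x.x_i]$. Then $cq\le p\vec a\,q\le q\vec a\le a_i$, so $a_i\in C$. ∎

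### Claim 2. Every tracked map is an arrow of $\mathcal U$

Each $F$ preserves (3). If $FR(a,x)$ with $a\in C$, take $r\in C\cap FU$. Then $ra\in C$ and $FS(ra,Ff(x))$. ∎

### Claim 3. Every arrow of $\mathcal U$ between assemblies is tracked

Let $f\colon P\to Q$, where $P=(X,1,R)$ and $Q=(Y,1,S)$. We test $f$ in the filter generated by a generic realizer. Over sets, with choice, this model is
$$F=(-)^R,\qquad C=\{b\colon R\to A\mid \exists r\in A'\ \forall(a,x)\in R.\ ra\le b(a,x)\}.$$
Over a general base we replace the power $(-)^R$ by sheaves.

Work in the arrow category $\mathcal E^\to$. Call a square $(T'\to I')\to(T\to I)$ *covering* if both $I'\to I$ and $T'\to I'\times_IT$ are covers. These are the covering squares of algebraic set theory [BM].

Isomorphisms are covering. Covering squares are closed under composition and pullback, because the two maps associated with the new square are composites of pullbacks of the given covers. So the sieves containing a covering square form a Grothendieck topology on $\mathcal E^\to$.

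Let $\mathcal S$ be its category of sheaves, and let $\ell\colon\mathcal E^\to\to\mathcal S$ be the Yoneda embedding followed by sheafification. We use two textbook facts [MM, III.5 and III.7]:

* $\ell$ preserves finite limits.
* $\ell(g)$ is a cover if and only if $g$ generates a covering sieve, that is, if and only if some covering square factors through $g$.

By these facts,
$$GX=\ell(X\to1)\qquad\text{and}\qquad\Delta X=\ell(\mathrm{id}_X)$$
define regular functors $\mathcal E\to\mathcal S$. The squares $(\mathrm{id}_X,!)$ give a natural transformation $\iota\colon\Delta\to G$. Think of $\Delta X$ as supplying the constant elements of $GX$. The next lemma is an analogue of the uniformity principle for standard elements in nonstandard sheaf models [HB].

**Lemma.** *Let $W\subseteq B\times Z$ in $\mathcal E$. Suppose that, in $\mathcal S$, for every $z\in GZ$ there is $r\in\Delta B$ with $GW(\iota r,z)$. Then $U\times Z\subseteq W$ for some inhabited $U\subseteq B$.*

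*Proof.* In $\mathcal E^\to$, the pullback of $(W\to1)$ along $(B\times Z\to B)\to(B\times Z\to1)$ is $(W\to B)$. So the hypothesis says that $\ell$ sends the projection $(W\to B)\to(Z\to1)$ to a cover. Hence some covering square $(T\to I)\to(Z\to1)$ factors through this projection.

This means that $I$ is inhabited, $T\to I\times Z$ is a cover, and there is $h\colon I\to B$ such that
$$T\longrightarrow I\times Z\xrightarrow{\ h\times1\ }B\times Z$$
factors through $W$. Take $U$ to be the image of $h$. ∎

*Proof of Claim 3.* Pull back $G,\Delta,\iota$ to the slice $\mathcal S/GR$, and call the results $F,\Delta,\iota$. Both functors are regular, and $FR$ has a generic global element $(\alpha,\xi)$, given by the diagonal. By naturality, $\iota$ preserves all relations of $\mathcal E$, including the graph of application. Put
$$C=\{b\in FA\mid\exists r\in\Delta A'.\ (\iota r)\alpha\le b\}.$$
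Then $M=(F,C)$ is a model.

* (F1) is immediate.
* (F2): Let $r,r'$ witness $b,b'\in C$, with $bb'$ defined. Take $s\in\Delta[\lambda xyz.xz(yz)]$. Then $srr'\in\Delta A'$ and $\iota(srr')\,\alpha\le((\iota r)\alpha)((\iota r')\alpha)\le bb'$.
* (F3): For inhabited $U\subseteq A'$, take $u\in\Delta U$ and $k\in\Delta[\lambda xy.x]$. Then $\iota(ku)\,\alpha\le\iota u$, so $\iota u\in C\cap FU$.

Any $r\in\Delta[\lambda x.x]$ witnesses $\alpha\in C$. So $\xi\in P_M$, and hence $Ff(\xi)\in Q_M$. Since $S$ is downward closed, this gives
$$\exists r\in\Delta A'.\ FS\bigl((\iota r)\alpha,\,Ff(\xi)\bigr).$$
As $(\alpha,\xi)$ is generic, this is the hypothesis of the Lemma for
$$W=\{(r,(a,x))\in A'\times R\mid S(ra,f(x))\}.$$
The conclusion of the Lemma is (3). This proves Claim 3 and Theorem B. ∎

## 5. Consequences

The other two forms of the universal property in [S1] follow at once.

**Filters and extensions.** *For a fixed regular $F\colon\mathcal E\to\mathcal C$, the poset of $F$-filters is equivalent to the category of regular functors $H\colon\mathcal U\to\mathcal C$ equipped with an isomorphism $H\nabla\cong F$, and natural transformations compatible with these isomorphisms.*

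Indeed, $H\mathring A$ determines an $F$-filter $C$, and $H\cong(-)_{(F,C)}$ by Theorem A. By naturality at $P\rightarrowtail\nabla X$, a compatible transformation $(-)_{(F,C)}\to(-)_{(F,D)}$ must consist of inclusions $P_{(F,C)}\subseteq P_{(F,D)}$. These exist when $C\subseteq D$, by (1). They exist only then, as $P=\mathring A$ shows.

**Exact models.** Let $E\colon\mathcal U\to\mathcal U_{\mathrm{ex/reg}}$ be the exact completion of the regular category $\mathcal U$. For exact $\mathcal C$, composition with $E$ is an equivalence between regular functors $\mathcal U_{\mathrm{ex/reg}}\to\mathcal C$ and regular functors $\mathcal U\to\mathcal C$ [C]. So, as in [S1], $(E\nabla,E\mathring A)$ is pseudoinitial among models in exact categories. For an OPCA pair, Theorem B identifies its underlying category with $\mathsf{RT}(A',A)=\mathsf{Asm}(A',A)_{\mathrm{ex/reg}}$. That this category is a topos when $\mathcal E$ is one is a separate theorem of [S1], which we neither use nor reprove.

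**Other axioms.** Section 3 uses only that (F1)–(F3) are regular sequents satisfied by $M_0$. So Theorem A holds, with the same proof, for any set of regular axioms on a new predicate $C\subseteq A$ that are true in $\mathcal E$ when $C=A$. For example, (F3) may be imposed for an arbitrary family of inhabited subobjects of $A$, such as the external filters of [S3, Z].
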